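\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}

\title{Average degree 40 forces a cycle whose length is a power of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Gy\'arf\'as conjectured that every graph with minimum degree at least $3$ has a cycle whose length is a power of two. Liu and Montgomery showed that such a cycle exists once the average degree exceeds some very large, unspecified constant.

We prove that average degree $40$ is enough, and that $20$ is enough for bipartite graphs. In particular, the statement of Erd\H{o}s and Gy\'arf\'as holds for every graph with minimum degree at least $39$. The proof is self-contained and uses no computer search.
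\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\cC(G)$ for the set of lengths of the cycles in a graph $G$. How many edges are needed before $\cC(G)$ is forced to be rich? Two ways of making this precise have guided the subject. One, due to Erd\H{o}s and Hajnal~\cite{EH}, is to ask for a lower bound on $\sum_{\ell\in\cC(G)}1/\ell$. The other is to ask when $\cC(G)$ must meet a given sparse sequence.

For graphs of large average degree, both questions now have precise answers. Following Gy\'arf\'as, Koml\'os and Szemer\'edi~\cite{GKS} and Liu and Montgomery~\cite{LM}, it was shown by Milojevi\'c, Montgomery, Pokrovskiy and Sudakov~\cite{MMPS} that, for large $k$, no $n$-vertex graph with at least $k(n-k)$ edges has a smaller harmonic sum than $K_{k,n-k}$. Liu, Yu and Zeng~\cite{LYZ} have characterised the sequences which meet $\cC(G)$ whenever the average degree of $G$ is large enough. These theorems, however, begin only at enormous degrees, whereas the phenomena they describe are expected to appear almost at once. The best known form of this expectation is the following conjecture.

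\begin{conjecture}[Erd\H{o}s and Gy\'arf\'as~\cite{E97}]\label{conj}
Every graph with minimum degree at least $3$ contains a cycle whose length is a power of two.
\end{conjecture}

For a long time it was not known whether any constant could replace $3$ here. Verstra\"ete~\cite{V05} showed that there is a set of density zero which meets $\cC(G)$ whenever $G$ has average degree at least $10$, but this set is far denser than the powers of two. Sudakov and Verstra\"ete~\cite{SV} proved that average degree $\exp(O(\log^*n))$ forces a cycle of length a power of two in an $n$-vertex graph. Liu and Montgomery~\cite{LM} then replaced this by an absolute constant, using sublinear expansion. To our knowledge, no numerical value for this constant has been given. The bound that follows from \cite[Theorem~2.1]{LYZ} also involves an unspecified constant, and is larger than $10^{10}$.

At small degrees, the conjecture has been verified only under further assumptions on the graph. For example, Heckman and Krakovski~\cite{HK} proved it for $3$-connected cubic planar graphs, and Ma~\cite{Ma} recently proved it for graphs of sufficiently large girth. We obtain a small degree bound with no further assumption.

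\begin{theorem}\label{thm:main}
Every graph with average degree at least $40$ contains a cycle whose length is a power of two. The same holds for every graph with minimum degree at least $39$, and for every bipartite graph with average degree at least $20$.
\end{theorem}

Thus the largest number of edges in an $n$-vertex graph with no such cycle is less than $20n$. It is at least $\lfloor 3(n-1)/2\rfloor$, as is seen by taking triangles with a common vertex. We do not prove Conjecture~\ref{conj}, and minimum degrees from $3$ to $38$ remain open.

We deduce Theorem~\ref{thm:main} from a stronger statement: unless one of eight specific short cycles appears, there is a long interval of even cycle lengths.

\begin{theorem}\label{thm:interval}
Let $G$ be a bipartite graph with average degree at least $20$ and no cycle of length $2^i$ for any $2\le i\le 9$. Then there is a real number $L$ with $60\le L\le\log|G|$ such that $\cC(G)$ contains every even integer in $[6L^6,L^7/3]$.
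\end{theorem}

The usual way to apply sublinear expansion is to let a large degree absorb the losses at small scales. Here the short forbidden cycles do this job. We show that they force every subgraph of moderate density to have more than $e^{60}$ vertices, and this makes room for an expansion argument in which the degree stays small.

\medskip\noindent
\textbf{Notation.} Graphs are finite and simple, and logarithms are natural. A graph $G$ has $|G|$ vertices and $e(G)$ edges. For $X\subseteq V(G)$, we let $N_G(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and $I_G(X)$ be the number of edges with at least one end in $X$. The set of vertices at distance at most $r$ from $X$ is $B_G(X,r)$, where $r$ need not be an integer. We write $\cF$ for the class of bipartite graphs with no cycle of length $2^i$ for any $2\le i\le9$.

\medskip\noindent
\textbf{Paper organisation.} Section~\ref{sec:outline} contains a sketch of the proof and two preliminary lemmas. In Section~\ref{sec:large} we bound the density of the graphs in $\cF$ with at most $e^{60}$ vertices. In Section~\ref{sec:exp} we pass to an expander and study what remains after deleting some of its vertices. The two theorems are proved in Section~\ref{sec:proof}.

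\section{Proof outline and preliminaries}\label{sec:outline}

\subsection{Sketch of the proof}

Let $G\in\cF$ have at least $10|G|$ edges. As in the work of Koml\'os and Szemer\'edi~\cite{KS}, we choose a subgraph $H$ maximising the density divided by a slowly increasing function of the order. Then $H$ is a weak expander with $e(H)>8.75|H|$.

We first show that $H$ is large. We use breadth-first search, in the manner of Bondy and Simonovits~\cite{BS}, Verstra\"ete~\cite{V00} and Sudakov and Verstra\"ete~\cite{SV}. A suitable path between two consecutive levels closes up, through the search tree, to a cycle of length a power of two. Applied to the first $8$ levels, this shows that a graph in $\cF$ with density above $3.5$ has more than $1326$ vertices. That bound in turn gives long paths between the later levels unless they are sparse. Hence the balls in $H$ grow exponentially up to radius $256$, and $|H|>e^{60}$.

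We then build a path in $H$ from many pieces, each of which can be lengthened by exactly two. This is the strategy of Liu and Montgomery~\cite{LM}, who call such pieces \emph{adjusters}. Our adjusters are simply pairs of shortest paths to the two ends of an edge, and we create them one at a time at the end of the current path. The difficulty is to ensure that the new end is not cut off by the vertices already used, some of which may have very high degree. We show that any small set of vertices meets at most about $|H|$ edges. What remains therefore has a subgraph of density above $8.3$. By the first part of the proof, its small sets expand well enough for the new end to escape.

\subsection{Dense subgraphs}

\begin{lemma}\label{lem:dense}
Let $w$ assign a positive weight to each vertex of a graph $G$, and suppose that $e(G)>w(V(G))$. Then $G$ has a non-empty connected subgraph $F$ with $I_F(X)>w(X)$ for every non-empty $X\subseteq V(F)$.
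\end{lemma}
\begin{proof}
Take a subgraph $F$ with $e(F)>w(V(F))$ and as few vertices as possible. It is connected, as one of its components satisfies the same inequality. For non-empty $X\subseteq V(F)$ we have $e(F-X)\le w(V(F)\setminus X)$, and so $I_F(X)>w(X)$.
\end{proof}

When every weight equals $\rho$, we call such a graph $F$ \emph{$\rho$-dense}. It has minimum degree greater than $\rho$ and average degree greater than $2\rho$.

\subsection{Paths between consecutive levels}

Given a vertex $v$ of a bipartite graph $G$, let $V_i$ be the set of vertices at distance exactly $i$ from $v$. Let $e_i$ be the number of edges between $V_i$ and $V_{i+1}$, and let $b_i=|B_G(v,i)|$. Parents and ancestors refer to a fixed breadth-first search tree rooted at $v$. As $G$ is bipartite,
\begin{equation}\label{eq:ball}
I_G(B_G(v,r))=e_0+\dots+e_r.
\end{equation}
The next lemma is a variant of the argument in~\cite{V00}, with a vertex and two of its neighbours taking the place of a cycle with a chord.

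\begin{lemma}\label{lem:levels}
Let $j$ be a power of two and let $1\le i<j$. Suppose that no power of two up to $2j$ is a cycle length of the bipartite graph $G$. Let $F$ be a connected subgraph of $G[V_i\cup V_{i+1}]$ with minimum degree at least $2$. Then some $z\in V(F)\cap V_{i+1}$ has distinct neighbours $a,b$ in $F$ such that no path of length $j-1$ in $F-\{a,b\}$ starts at $z$.
\end{lemma}
\begin{proof}
Let $r\in V_{i-h}$ be the last common ancestor of the vertices in $V(F)\cap V_i$, so that $1\le h\le i$. Divide these vertices into classes according to the child of $r$ from which they descend. There are at least two classes and $F$ is connected, so some $z\in V_{i+1}$ has neighbours $a,b$ in $F$ which lie in different classes.

Let $2^m$ be the least power of two greater than $2h$, and put $\ell=2^m-2h$. Then $4\le 2^m\le 2j$, and $\ell$ is even with $2\le\ell\le 2^{m-1}\le j$. Suppose that a path of length $j-1$ in $F-\{a,b\}$ starts at $z$. Its first $\ell-1$ edges lead to a vertex $y\in V_i$, which is in a different class from at least one of $a$ and $b$, say $a$. Adding the edge $az$ gives an $a,y$-path of length $\ell$ in $F$. The $a,y$-path in the search tree has length $2h$, and its interior avoids $F$. Together they form a cycle of length $2^m$, a contradiction.
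\end{proof}

\section{Dense graphs in $\cF$ are large}\label{sec:large}

In this section we prove the following bounds.

\begin{proposition}\label{prop:small}
Every $G\in\cF$ satisfies
\[
e(G)\le\begin{cases}
3.5\,|G|&\text{if }|G|\le1326,\\
5\,|G|&\text{if }|G|\le12800,\\
7.9\,|G|&\text{if }|G|\le2\cdot10^{10},\\
8.75\,|G|&\text{if }|G|\le e^{60}.
\end{cases}
\]
\end{proposition}

\subsection{The first eight levels}

\begin{lemma}\label{lem:first}
Let $G$ be a bipartite graph with no cycle of length $4$, $8$ or $16$, and let $v\in V(G)$. Then
\textup{\textbf{a)}} $e_0+e_1=b_2-1$,
\textup{\textbf{b)}} $e_i\le|V_i|+|V_{i+1}|$ for $i\in\{2,3\}$, and
\textup{\textbf{c)}} $e_i\le|V_i|+2|V_{i+1}|$ for $4\le i\le7$.
\end{lemma}
\begin{proof}
As there is no $4$-cycle, each vertex of $V_2$ has exactly one neighbour in $V_1$. This gives \textbf{a)}.

For \textbf{b)}, we show that $G[V_i\cup V_{i+1}]$ is a forest. Suppose it has a cycle, and let $a_1,\dots,a_t$ be the vertices of this cycle in $V_i$, in cyclic order, so that $t\ge3$. If the last common ancestor of $a_s$ and $a_{s+1}$ lies in $V_{i-h}$, then $G$ has a cycle of length $2h+2$. Since $1\le h\le3$, we get $h=2$. Thus all the $a_s$ have the same grandparent, while consecutive ones have different parents. Moreover, $a_s$ and $a_{s+2}$ have the same parent, as otherwise there is an $8$-cycle through the grandparent. So $t\ge4$, the vertices $a_1,a_3$ have a parent $p$, and $a_2,a_4$ have a parent $p'\ne p$. The paths $a_1pa_3$ and $a_2p'a_4$, with the segments of the cycle from $a_1$ to $a_2$ and from $a_3$ to $a_4$, form an $8$-cycle. This is a contradiction.

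Suppose that \textbf{c)} fails for some $i$. By Lemma~\ref{lem:dense}, there is a connected subgraph $F$ of $G[V_i\cup V_{i+1}]$ whose vertices in $V_i$ have degree at least $2$ and whose vertices in $V_{i+1}$ have degree at least $3$. Take $z,a,b$ from Lemma~\ref{lem:levels} with $j=8$, and choose $x_1\in N_F(z)\setminus\{a,b\}$. Each vertex other than $z$ has at most one neighbour in $N_F(z)$. We can therefore continue $zx_1$ to a walk $zx_1\dots x_7$ in $F$ which never immediately reverses an edge and has $x_3,x_5,x_7\notin N_F(z)$. This walk avoids $a$ and $b$, and does not revisit $z$ or $x_1$. The vertices $x_2,\dots,x_7$ are distinct as $G$ has girth at least $6$. So the walk is a path of length $7$ in $F-\{a,b\}$, a contradiction.
\end{proof}

Put $M(\rho)=\rho^2(\rho-1)^6/8$.

\begin{lemma}\label{lem:eight}
Let $\rho\ge3$, and let $G$ be a $\rho$-dense bipartite graph with no cycle of length $4$, $8$ or $16$. If $v$ has degree greater than $2\rho$, then $b_8>M(\rho)$. If $\rho=3.5$, then moreover $b_8\ge1327$.
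\end{lemma}
\begin{proof}
We have $b_1>2\rho+1$. By \eqref{eq:ball}, $\rho b_r<e_0+\dots+e_r$ for each $r$. Substituting the bounds from Lemma~\ref{lem:first} and rearranging gives
\begin{align*}
b_2&>\rho b_1+1,\\
b_{r+1}&>(\rho-1)b_r+b_1+1&&(r=2,3),\\
2b_{r+1}&>(\rho-1)b_r+b_4+b_1+1&&(4\le r\le7).
\end{align*}
Hence $b_8>2\rho^2(\rho-1)^2((\rho-1)/2)^4=M(\rho)$. When $\rho=3.5$, these inequalities show in turn that the integers $b_1,\dots,b_8$ are at least $9$, $33$, $93$, $243$, $431$, $666$, $960$ and $1327$.
\end{proof}

As $M(5)=12800$, Lemmas~\ref{lem:dense} and~\ref{lem:eight} give the first two bounds in Proposition~\ref{prop:small}. Taking $\rho=2|G|^{1/8}+1$, for which $M(\rho)>|G|$, they also give the following.

\begin{lemma}\label{lem:turan}
If $G$ is bipartite and has no cycle of length $4$, $8$ or $16$, then $e(G)\le3|G|^{9/8}$.\qed
\end{lemma}

\subsection{The later levels}

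Put $\theta_{128}=3.78$ and $\theta_{256}=4.11$. To find long paths we use depth-first search, as in~\cite{BKS}.

\begin{lemma}\label{lem:later}
Let $G\in\cF$, $v\in V(G)$ and $j\in\{128,256\}$. Then $e_i\le\theta_j(|V_i|+|V_{i+1}|)$ for each $0\le i<j$.
\end{lemma}
\begin{proof}
This is clear if $i=0$. If it fails for some $i\ge1$, take a $\theta_j$-dense subgraph $F$ of $G[V_i\cup V_{i+1}]$, and take $z,a,b$ from Lemma~\ref{lem:levels}.

Run a depth-first search in $F-\{a,b\}$ from $z$. That is, maintain a path $P$ starting at $z$. Extend $P$ to a new vertex when this is possible, and otherwise move its last vertex into a set $X$, which is initially empty. Stop when $P$ is empty or $|X|=1325-j$. At that point $p:=|P|\le j-1$ and $N_F(X)\subseteq V(P)\cup\{a,b\}$. The set $Y=X\cup V(P)\cup\{a,b\}$ has at most $1326$ vertices, so
\begin{equation}\label{eq:Y}
e(F[Y])\le3.5|Y|.
\end{equation}

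Suppose $p\ge1$, so that $|X|=1325-j$. Counting the edges that meet $X$, the edges of $P$, and $za$ and $zb$, we get $e(F[Y])>\theta_j|X|+p+1$. Then \eqref{eq:Y} gives
\[
(\theta_j-3.5)(1325-j)<2.5p+6\le2.5j+3.5.
\]
For $j=128$ this reads $335.16<323.5$, and for $j=256$ it reads $652.09<643.5$. Both are false.

Therefore $p=0$, and $X$ is the vertex set of the component of $z$ in $F-\{a,b\}$. As $F$ has minimum degree at least $4$ and no $4$-cycle, $|X|\ge1+2+6=9$. Thus $e(F[Y])>3.78|X|\ge3|Y|$, and Lemmas~\ref{lem:dense} and~\ref{lem:eight} give $|Y|>M(3)=72$. But then $3.78|X|>3.5|Y|$, contradicting \eqref{eq:Y}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Only the last two bounds remain. Suppose that $e(G)>\rho|G|$, where $\rho\in\{7.9,8.75\}$. We may assume that $G$ is $\rho$-dense. Let $v$ have degree greater than $2\rho$. For $r<j$, \eqref{eq:ball} and Lemma~\ref{lem:later} give $\rho b_r<\theta_j(b_r+b_{r+1})$, that is, $b_{r+1}>(\rho/\theta_j-1)b_r$. We start from $b_8>M(\rho)$. If $\rho=7.9$, then
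\[
|G|\ge b_{128}>8\cdot10^5\cdot1.089^{120}>2\cdot10^{10}.
\]
If $\rho=8.75$, then
\[
|G|\ge b_{256}>2\cdot10^6\cdot1.31^{120}\cdot1.12^{128}>e^{14.5+32.4+14.5}>e^{60}.\qedhere
\]
\end{proof}

\section{Expansion after deleting vertices}\label{sec:exp}

\subsection{Choosing an expander}

From now on, fix $G\in\cF$ with $e(G)\ge10|G|$. Let
\[
\varphi(x)=1-\frac4{\max\{32,\log x\}},
\]
a non-decreasing function with values in $[7/8,1)$. Choose a non-empty subgraph $H\subseteq G$ which maximises $e(H)/(|H|\varphi(|H|))$, and put
\[
n=|H|,\qquad L=\log n,\qquad \rho=e(H)/n,\qquad \eps(y)=\varphi(n)-\varphi(y)\quad(0<y\le n).
\]

\begin{lemma}\label{lem:H}
The following hold.
\begin{enumerate}
\item[\textup{\textbf{a)}}] $L>60$ and $\rho>28/3$.
\item[\textup{\textbf{b)}}] If $Y\subseteq V(H)$ and $|Y|\le y\le n$, then $e(H[Y])\le(1-\eps(y))\rho y$. In particular, $e(H[Y])\le\rho|Y|$.
\item[\textup{\textbf{c)}}] $I_H(X)\ge\rho|X|$ for every $X\subseteq V(H)$.
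\item[\textup{\textbf{d)}}] $|N_H(X)|\ge2|X|/L^2$ for every $X\subseteq V(H)$ with $|X|\le n/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Comparing $H$ with $G$ gives $\rho>10\varphi(n)\ge8.75$. By Proposition~\ref{prop:small} we have $L>60$, and hence $\rho>10(1-4/60)=28/3$. The choice of $H$ also gives $e(H[Y])\le\rho y\varphi(y)/\varphi(n)$, which implies \textbf{b)} as $\varphi(n)<1$. Applying \textbf{b)} to $V(H)\setminus X$ gives \textbf{c)}.

For \textbf{d)}, let $X$ be non-empty and put $y=|X|+|N_H(X)|$. By \textbf{b)} and \textbf{c)} we have $|X|\le(1-\eps(y))y$, so $|N_H(X)|\ge\eps(y)y$. If $y\le9n/16$, then $\eps(y)\ge4/(L-1/2)-4/L\ge2/L^2$. Otherwise, $|N_H(X)|>n/16\ge|X|/8$.
\end{proof}

We will often use that $L>60$ implies $L\ge14.65\log L$.

\begin{lemma}\label{lem:big}
Let $W,X\subseteq V(H)$ be disjoint sets with $|X|\ge\max\{L^9,L^2|W|\}$. Then $B_{H-W}(X,L^3-8L^2)$ has more than $n/2$ vertices.
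\end{lemma}
\begin{proof}
If a ball around $X$ in $H-W$ has $x\le n/2$ vertices, then by Lemma~\ref{lem:H}\,\textbf{d)} the next ball has at least $x+2x/L^2-|W|\ge(1+L^{-2})x$ vertices. This cannot continue for $\lfloor L^3-8L^2\rfloor\ge(L-10)(L^2+1)$ steps, as $L^9e^{L-10}>n$.
\end{proof}

\subsection{Small sets meet few edges}

We use the observation that subdividing each edge once doubles every cycle length. This has been applied to Conjecture~\ref{conj} before, for example in~\cite{DD}.

\begin{lemma}\label{lem:hubs}
If $U\subseteq V(H)$ and $|U|\le n^{3/4}$, then $e(H-U)>8.3n$.
\end{lemma}
\begin{proof}
Let $U'$ be the set of vertices outside $U$ with at least two neighbours in $U$. For each vertex of $U'$, choose two such neighbours and join them in an auxiliary graph on $U$. As $H$ has no $4$-cycle, this graph is simple and has $|U'|$ edges. As $H$ has no cycle of length $8$, $16$ or $32$, the auxiliary graph has no cycle of length $4$, $8$ or $16$. Applying Lemma~\ref{lem:turan} to a bipartite subgraph with at least half of its edges gives $|U'|\le6|U|^{9/8}$. Hence
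\[
|U\cup U'|\le7n^{27/32}\le7e^{-75/8}n<n/1000.
\]
At most $n$ of the edges meeting $U$ lie outside $H[U\cup U']$. By Lemma~\ref{lem:H}, we therefore have $e(H-U)\ge0.999\rho n-n>8.3n$.
\end{proof}

\subsection{Restoring expansion}

Put
\[
\gamma=\frac1{28\log L}\qquad\text{and}\qquad g(x)=\max\{5\sqrt x,\gamma x\}.
\]
Then $\gamma<1/100$. As $\log(8L^{11})\le11.6\log L$, we have
\begin{equation}\label{eq:gamma}
\eps(8L^{11})\ge\Big(\frac4{11.6}-\frac4{14.65}\Big)\frac1{\log L}\ge2\gamma.
\end{equation}
In the next proof we delete sets which expand poorly, and group the small ones by their neighbourhoods in $W$. The grouping comes from \cite[Lemma~3.5]{LM}, and its use within a deletion process follows Ma~\cite[Section~5]{Ma}.

\begin{lemma}\label{lem:prune}
Let $W\subseteq V(H)$ with $|W|\le3L^9$. Then there are non-empty graphs $K\subseteq J\subseteq H-W$ such that $K$ has minimum degree at least $9$ and the following hold.
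\begin{enumerate}
\item[\textup{\textbf{i)}}] $|N_K(X)|\ge g(|X|)$ for each $X\subseteq V(K)$ with $40\le|X|\le10^{10}$.
\item[\textup{\textbf{ii)}}] $|N_J(X)|\ge g(|X|)$ for each $X\subseteq V(J)$ with $10^{10}\le|X|\le3L^{11}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $H-W$. While the current graph has a set $X$ with $10^{10}\le|X|\le3L^{11}$ whose neighbourhood $Z_X$ in the current graph has fewer than $g(|X|)$ vertices, delete $X$. The final graph $J$ satisfies \textbf{ii)}. Let $U$ be the union of the deleted sets. We first show that $U$ is small.

Charge each edge of $H$ which meets $U$ to the first deleted set that it meets. An edge charged to $X$ lies within $X\cup Z_X\cup W_X$, where $W_X=N_H(X)\cap W$. For a family $\cA$ of deleted sets, let $u(\cA)$ be their total size, and let $c(\cA)$ be the number of edges charged to them, divided by $\rho$. By Lemma~\ref{lem:H}\,\textbf{b)},
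\begin{equation}\label{eq:charge}
c(\cA)\le(1-\eps(y))y\qquad\text{whenever}\qquad\Big|\bigcup_{X\in\cA}(X\cup Z_X\cup W_X)\Big|\le y\le n.
\end{equation}
We consider two types of deleted set.

\medskip\noindent
\textbf{Type I: $|Z_X|<\gamma|X|$.} Divide these sets into families with total size between $3L^{11}$ and $6L^{11}$, and at most one further family with smaller total size. For any of these families $\cA$, with $u=u(\cA)$, we may take $y=(1+\gamma)u+|W|\le8L^{11}$ in \eqref{eq:charge}. By \eqref{eq:gamma}, this gives $c(\cA)\le(1-\gamma)u+|W|$. If $u\ge3L^{11}$, then $|W|\le u/L^2\le\gamma u/2$. Summing, the family $\cA_1$ of all the sets of Type~I satisfies
\begin{equation}\label{eq:typeI}
c(\cA_1)\le(1-\gamma/2)u(\cA_1)+|W|.
\end{equation}

\noindent
\textbf{Type II: $\gamma|X|\le|Z_X|<5\sqrt{|X|}$.} Suppose there is such a set. Then
\[
10^{10}\le|X|<25/\gamma^2=19600(\log L)^2,
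\]
so $\log L>700$, and every set of this type has size at most $x_0:=(\log L)^4$.

As $H$ has no $4$-cycle, at most $|W|^2$ vertices have two or more neighbours in $W$. Set aside the sets of Type~II which contain such a vertex. Each of the others has $|W_X|\le|X|$. Sort them into classes according to $x=|X|$ and $W_X$. Divide each class into families of exactly $x$ sets, setting aside the fewer than $x$ sets that are left over.

Each resulting family $\cA$ has $u=u(\cA)=x^2$, and in \eqref{eq:charge} we may take $y=(1+6/\sqrt x)u\le x^3$. Since $10^{10}\le x\le x_0$, we have $\eps(x^3)=4/(3\log x)-4/L\ge1/\log x$, and so
\begin{equation}\label{eq:typeII}
c(\cA)\le\Big(1-\frac1{\log x}+\frac6{\sqrt x}\Big)u\le\Big(1-\frac1{2\log x}\Big)u\le(1-\gamma/2)u.
\end{equation}
There are at most $x_0(|W|+1)^{x_0}$ classes. Using $\log L>700$, the sets which were set aside therefore have total size
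\[
u_0\le x_0|W|^2+x_0^3(|W|+1)^{x_0}\le\exp\big((\log L)^6\big)\le n^{1/2}.
\]
By Lemma~\ref{lem:H}\,\textbf{b)}, at most $\rho(2u_0+|W|)$ edges are charged to them. If there is no set of Type~II, we put $u_0=0$.

\medskip
At least $\rho|U|$ edges are charged in total, by Lemma~\ref{lem:H}\,\textbf{c)}. Together with \eqref{eq:typeI} and \eqref{eq:typeII}, this gives
\[
|U|\le(1-\gamma/2)(|U|-u_0)+2u_0+2|W|.
\]
Hence $|U|\le(4/\gamma)(u_0+|W|)\le8L(u_0+|W|)$, and
\[
|U\cup W|\le9L(n^{1/2}+3L^9)\le n^{3/4}.
\]
For the last inequality, the ratio of the two sides is less than $1/2$ at $L=60$ and decreases with $L$.

By Lemma~\ref{lem:hubs}, we have $e(J)>8.3n$. Let $K$ be an $8.3$-dense subgraph of $J$, which has minimum degree at least $9$. Suppose that \textbf{i)} fails for a set $X$ of size $x$. Then $Y=X\cup N_K(X)$ has $|Y|<x+g(x)$ and spans more than $8.3x$ edges. Each of the following cases contradicts Proposition~\ref{prop:small}.
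\begin{itemize}
\item If $40\le x\le1000$, then $|Y|\le1326$ and $|Y|<1.8x$, so $e(K[Y])>3.5|Y|$.
\item If $1000\le x\le10^4$, then $|Y|<1.16x\le12800$, so $e(K[Y])>5|Y|$.
\item If $10^4\le x\le10^{10}$, then $|Y|<1.05x\le2\cdot10^{10}$, so $e(K[Y])>7.9|Y|$.\qedhere
\end{itemize}
\end{proof}

\subsection{Escaping from a pair of shortest paths}

We now show that a vertex of $K$ reaches many vertices even after we delete a further set $A$, provided that $A$ accumulates only slowly around it. This is a form of the limited contact condition of~\cite{LM}.

\begin{lemma}\label{lem:escape}
Let $W$, $J$ and $K$ be as in Lemma~\ref{lem:prune}, and let $y\in V(K)$. Suppose that $A\subseteq V(H)\setminus(W\cup\{y\})$ satisfies $|A\cap B_{H-W}(y,i)|\le2i+2$ for every integer $i\ge1$. Then $|B_{H-W-A}(y,4L^2)|>3L^{11}$.
\end{lemma}
\begin{proof}
Put $X_0=\{y\}$. While $|X_i|\le3L^{11}$, let $X_{i+1}=X_i\cup(N_\Gamma(X_i)\setminus A)$, where $\Gamma=K$ if $|X_i|\le10^{10}$ and $\Gamma=J$ otherwise. At each step $X_i\subseteq V(\Gamma)$ and $X_i\subseteq B_{H-W-A}(y,i)$.

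The vertex $y$ has at least $5$ neighbours in $K-A$. As $K$ is bipartite with no $4$-cycle, these have at least $40$ further neighbours in $K$, of which at most $6$ are in $A$. Thus $|X_2|\ge40$.

Suppose that $i\ge2$ and that $x=|X_i|$ satisfies $(i+2)^2\le x\le3L^{11}$. The lower bound holds when $i=2$. At most $2i+4\le2\sqrt x\le2g(x)/5$ vertices of $N_\Gamma(X_i)$ are in $A$. By Lemma~\ref{lem:prune},
\[
|X_{i+1}|\ge x+\tfrac35g(x)\ge\max\big\{(\sqrt x+1)^2,\ e^{\gamma/2}x\big\}.
\]
In particular $|X_{i+1}|\ge(i+3)^2$, so the argument can be repeated. The size therefore exceeds $3L^{11}$ within
\[
3+(2/\gamma)\log(3L^{11})\le3+672(\log L)^2\le4L^2
\]
steps.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:interval}}\label{sec:proof}

We keep the graph $H$ from Section~\ref{sec:exp}. For $W\subseteq V(H)$, call a vertex $u\in V(H)\setminus W$ \emph{$W$-good} if $|B_{H-W}(u,L^3)|>n/2$. Any two $W$-good vertices are at distance at most $2L^3$ in $H-W$.

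\subsection{Adding one adjuster}

\begin{lemma}\label{lem:adjuster}
Let $|W|\le3L^9-6L^3$, and let $u$ be $W$-good. Then there are an integer $1\le\ell\le2L^3$, a set $A\subseteq V(H)\setminus W$ with $u\in A$ and $|A|\le3\ell$, and a $(W\cup A)$-good vertex $y$, such that $H[A\cup\{y\}]$ contains $u,y$-paths of lengths $\ell$ and $\ell+2$.
\end{lemma}
\begin{proof}
Take $K$ from Lemma~\ref{lem:prune}. By Lemma~\ref{lem:escape} with $A=\emptyset$ and Lemma~\ref{lem:big}, every vertex of $K$ is $W$-good. It is thus within distance $2L^3$ of $u$ in $H-W$.

Take a breadth-first search tree of $H-W$ rooted at $u$. Choose a cycle in $K$, and let $z$ be a vertex of this cycle which is furthest from $u$, at distance $\ell+1$ say. As $H$ is bipartite, both neighbours of $z$ on the cycle are at distance $\ell$ from $u$, and in particular $\ell\ge1$. One of them, $y$ say, is not the parent of $z$.

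Let $P_y$ and $P_z$ be the paths in the tree from $u$ to $y$ and to $z$. Then $y\notin V(P_z)$, so $P_y$ and $P_z+zy$ are $u,y$-paths of lengths $\ell$ and $\ell+2$. Put $A=(V(P_y)\cup V(P_z))\setminus\{y\}$. Then $u\in A$ and $|A|\le2\ell+1\le3\ell$.

In $H-W$, a vertex within distance $i$ of $y$ is at distance at least $\ell-i$ from $u$. There are at most $i$ such vertices on $P_y-y$, and at most $i+2$ on $P_z$. Lemma~\ref{lem:escape} therefore gives $|B_{H-W-A}(y,4L^2)|>3L^{11}$. As $|W\cup A|\le3L^9$, Lemma~\ref{lem:big} shows that $y$ is $(W\cup A)$-good.
\end{proof}

\subsection{Closing the cycle}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Take $H$ and $L$ as in Section~\ref{sec:exp}, so that $60<L\le\log|G|$. Let $t$ be an even integer with $6L^6\le t\le L^7/3$. We will find a cycle of length $t$ in $H$.

We first reserve a set through which to return to our starting vertex. By Lemmas~\ref{lem:prune} and~\ref{lem:escape} with $W=A=\emptyset$, there is a rooted tree $T\subseteq H$ of depth at most $4L^2$ with more than $3L^{11}$ vertices. Let $v$ be a deepest vertex of $T$ with at least $L^9$ proper descendants. The subtree rooted at each child of $v$ has fewer than $L^9+1$ vertices. So there is a union $W_0$ of the vertex sets of such subtrees with $L^9\le|W_0|<2L^9+1$. The tree $T-W_0$ contains $v$, has diameter at most $8L^2$, and has at least $L^2|W_0|$ vertices. By Lemma~\ref{lem:big}, $v$ is $W_0$-good.

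Starting from $u_0=v$, $S_0=\emptyset$ and $p_0=0$, we construct vertices $u_k$, sets $S_k\subseteq V(H)\setminus W_0$ and integers $p_k\le2kL^3$ with the following properties.
\begin{itemize}
\item $|S_k|\le3p_k$, and $u_k$ is $(W_0\cup S_k)$-good.
\item $H[S_k\cup\{u_k\}]$ contains $v,u_k$-paths of lengths $p_k,p_k+2,\dots,p_k+2k$.
\end{itemize}
If $p_k\le t-5L^3$, then $|W_0\cup S_k|\le2L^9+1+L^7\le3L^9-6L^3$. We may thus apply Lemma~\ref{lem:adjuster} to $W_0\cup S_k$ and $u_k$ to obtain $\ell$, $A$ and $y$. Put $u_{k+1}=y$, $S_{k+1}=S_k\cup A$ and $p_{k+1}=p_k+\ell$. The two new paths meet the earlier ones only at $u_k$, so both properties are preserved.

Stop at the first index $m$ with $p_m>t-5L^3$. Then $p_m\le t-3L^3$ and
\[
m\ge\frac{p_m}{2L^3}>\frac{6L^6-5L^3}{2L^3}>\frac52L^3.
\]
Note that $v\in S_m$ and $|S_m|\le3t\le L^7$.

In $H-S_m$, the ball of radius $L^3$ around $u_m$ has more than $n/2$ vertices. By Lemma~\ref{lem:big}, so does the ball of radius $L^3$ around $W_0$. A shortest path from $u_m$ to $W_0$ in $H-S_m$ therefore has length at most $2L^3$. Continue it within $T[W_0\cup\{v\}]$ to $v$. This gives a $u_m,v$-path of some length $q$ with $2\le q\le3L^3$, which meets $S_m\cup\{u_m\}$ only at its ends.

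Hence $H$ has a cycle of length $p_m+q+2i$ for each $0\le i\le m$. As $H$ is bipartite, $p_m+q$ is even. Since $0\le t-(p_m+q)<5L^3<2m$, one of these cycles has length $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A maximum cut contains at least half of the edges at every vertex. So, under each of the three hypotheses, the graph has a bipartite subgraph $G$ with average degree at least $20$. If $G$ has no cycle of length $2^i$ with $2\le i\le9$, then Theorem~\ref{thm:interval} applies. As $L\ge60$, the interval $[6L^6,L^7/3]$ contains $[6L^6,12L^6]$, and hence a power of two.
\end{proof}

\end{document}
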